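\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title{Hamiltonian structure of dispersionless (3+1)-dimensional integrable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Hamiltonian formulation of the (3+1)-dimensional contact hierarchies of B\l aszak and Sergyeyev. The Poisson bracket is local and lives on the dual of the contact Lie algebra. We construct infinitely many Hamiltonians in involution whose gradients are the commuting Lax functions, and show that, up to a point transformation, all nondegenerate periodic solutions arise from their flows. We also prove that the systems with monic polynomial Lax pairs have no Hamiltonian or symplectic operator of any order in their original dependent variables.
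\end{abstract}

\section{Introduction}

Much of the theory of integrable systems rests on Hamiltonian structures, which tie symmetries to conserved quantities. In (1+1) and (2+1) dimensions the $R$-matrix method produces the Lax equations, the Poisson brackets and the Hamiltonians together, see e.g.\ \cite{sem,bsz}.

A large class of integrable systems in (3+1) dimensions was found by Sergyeyev \cite{s}. They are zero-curvature equations for the contact bracket
\begin{equation}\label{cb}
\{f,h\}_C=f_ph_x-pf_ph_z+fh_z-(f\leftrightarrow h).
\end{equation}
B\l aszak and Sergyeyev \cite{bs} arranged such systems into hierarchies
\begin{gather}
\cL_{t_j}=\{B_j,\cL\}_C+(B_j)_y,\qquad (L_j)_y=\{\cL,L_j\}_C,\label{h1}\\
(L_i)_{t_j}=\{B_j,L_i\}_C,\qquad (B_i)_{t_j}-(B_j)_{t_i}+\{B_i,B_j\}_C=0.\label{h2}
\end{gather}
Here $\cL$ and $L_j$ are Laurent series in $p$, and $B_j=P_{\geqslant k}L_j$ consists of the terms of degree at least $k$, with $k=0$ or $k=1$.

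The bracket (\ref{cb}) violates the Leibniz rule, and this leaves two gaps, both pointed out in \cite{bs}. The commuting $L_j$ are not constructed there, but are subjected to the zero-curvature equations as constraints. Also, no Hamiltonian structure is obtained on the dual algebra, so the hierarchies have no Hamiltonian form. We are not aware of one in the later literature, cf.\ the reviews \cite{bs2,s2}.

Below we close both gaps for fields periodic in $x$ and $z$. The main point is to take the basic field $\mu$ from the dual module, which consists of densities of weight $-3$. Our results are as follows.
\begin{itemize}
\item For $k=0,1$ and every degree $N\geqslant1$ of $\mu$ there are a local Poisson bracket of hydrodynamic type and explicit Hamiltonians $H_j$ in involution. Their gradients $L_j$ commute, and their flows yield (\ref{h1}) and (\ref{h2}) (Theorems~\ref{t2} and~\ref{t3}).
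\item Up to a point transformation, every periodic solution with a Lax function of degree at least two and positive leading coefficient comes from these flows (Theorem~\ref{t4}).
\item New variables cannot be avoided: the monic polynomial systems of \cite{s,bs} have no Hamiltonian or symplectic operator, differential or pseudodifferential, in their original variables (Theorem~\ref{t5}).
\end{itemize}
Thus the (3+1)-dimensional systems are Hamiltonian in the sense in which the dispersionless KP equation is a pair of commuting Hamiltonian flows of the Benney chain. The bracket involves $\partial_x$ and $\partial_z$, while $y$ is a time or a parameter. The Hamiltonians are in general nonlocal in $z$.

Several ingredients are known. The abstract scheme is that of Adler, Kostant and Symes in the form given in \cite{sem}. It was applied to duals of loop algebras of vector fields, for equations of heavenly type, in \cite{hp}, and the undeformed Lie--Poisson bracket of the contact algebra appears in \cite{eg}. Our normal forms adapt the dressing method of \cite{ds,tt} and are close to Kruskal's averaging \cite{kr}. The proof of Theorem~\ref{t5} uses geometric optics \cite{lax} and the relation between Lax pairs and characteristics, cf.\ \cite{ck}.

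Section~\ref{rma} states the abstract scheme, and Section~\ref{scb} constructs the Casimirs of the contact algebra. The hierarchies are treated in Section~\ref{hier} and their finite-component reductions in Section~\ref{fc}.

\section{The $R$-matrix construction on the dual space}\label{rma}

Let a Lie algebra $\g=\g_+\oplus\g_-$ be a direct sum of two subalgebras as a vector space, and write $f_\pm=P_\pm f$ for the projections. Let $\g^*$ be a $\g$-module with a nondegenerate pairing such that
\begin{equation}\label{pair}
\langle f\cdot\mu,h\rangle=-\langle\mu,[f,h]\rangle=-\langle h\cdot\mu,f\rangle,
\end{equation}
and assume that $P_\pm$ have adjoints $P_\pm^*$. No invariant form on $\g$ and no multiplication are needed.

The $R$-bracket $[f,h]_R=[f_+,h_+]-[f_-,h_-]$ is a Lie bracket. Hence
\[
\{F,H\}_R=\langle\mu,[dF,dH]_R\rangle=\langle\Theta\,dH,dF\rangle
\]
is a Poisson bracket on $\g^*$ \cite{sem}. By (\ref{pair}), its Poisson operator is
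\begin{equation}\label{theta}
\Theta h=P_+^*(h_+\cdot\mu)-P_-^*(h_-\cdot\mu)=h_+\cdot\mu-P_-^*(h\cdot\mu).
\end{equation}
Let $\M$ be an open subset of a subspace of $\g^*$ to which all $\Theta h$ are tangent, and let $\delta$ denote a variation within $\M$. We shall use the following version of the standard involution theorem.

\begin{thm}\label{t1}
Suppose that functionals $H_j$ on $\M$ and maps $L_j\colon\M\to\g$ satisfy
\begin{itemize}
\item[a)] $L_j\cdot\mu=0$ and $[L_i,L_j]=0$;
\item[b)] $\delta H_j=\langle\delta\mu,L_j\rangle$;
\item[c)] if $\delta\mu=f\cdot\mu$ with $f\in\g$, then $\delta L_j=[f,L_j]$.
\end{itemize}
Put $B_j=P_+L_j$. Then $\{H_i,H_j\}_R=0$, the Hamiltonian flows of the $H_j$ are
\begin{equation}\label{flow}
\mu_{t_j}=B_j\cdot\mu,
\end{equation}
these flows commute, and along them
\[
(L_i)_{t_j}=[B_j,L_i],\qquad (B_i)_{t_j}-(B_j)_{t_i}+[B_i,B_j]=0.
\]
\end{thm}

\begin{proof}
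Equation (\ref{flow}) follows from (\ref{theta}), a) and b). Then
\[
\{H_i,H_j\}_R=\langle B_j\cdot\mu,L_i\rangle=-\langle L_i\cdot\mu,B_j\rangle=0,
\]
and c) gives the Lax equations. Using $[L_i,L_j]=0$ we find
\begin{align*}
(B_i)_{t_j}-(B_j)_{t_i}+[B_i,B_j]&=P_+\big([B_j,L_i]-[B_i,L_j]+[B_i,B_j]\big)\\
&=P_+[L_i-B_i,L_j-B_j]=0.
\end{align*}
The commutator of two flows (\ref{flow}) is this expression acting on $\mu$, so it vanishes too.
\end{proof}

It remains to find $H_j$ and $L_j$ for the contact algebra.

\section{The contact bracket and its Casimirs}\label{scb}

Let $A$ be the algebra of formal series $\sum_{i\leqslant i_0}u_ip^i$ whose coefficients are smooth real functions of period one in $x$ and $z$. We write $A_{<k}$ and $A_{\geqslant k}$ for the subspaces with the indicated powers of $p$, and put
\[
\bar u=\int_0^1u\,dz,\qquad \Tr\varphi=\int_0^1\!\!\int_0^1\res\varphi\,dx\,dz,
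\]
where $\res\varphi$ is the coefficient of $p^{-1}$. For $f\in A$ and an integer weight $w$ define
\[
X_f=f_p\partial_x+(f-pf_p)\partial_z+(pf_z-f_x)\partial_p,\qquad \rho_w(f)=X_f-wf_z.
\]
On monomials,
\begin{equation}\label{mon}
\rho_w(up^i)(vp^j)=\big[(1-i)uv_z+(j-w)u_zv\big]p^{i+j}+\big[iuv_x-ju_xv\big]p^{i+j-1}.
\end{equation}

The substitution $\varphi\mapsto p_z^w\varphi(p_x/p_z)$ turns $\rho_w(f)$ into the canonical Poisson bracket with $p_zf(p_x/p_z)$ in the variables $x,z,p_x,p_z$, cf.\ \cite{s,bs} for $w=1$. Hence $\rho_1(f)h=\{f,h\}_C$, every $\rho_w$ is a representation, and the Leibniz rule holds provided that weights add under multiplication.

Since $\dv X_f=2f_z$, we have $\rho_{-2}(f)\varphi=\dv(\varphi X_f)$, so $\Tr\rho_{-2}(f)\varphi=0$. Therefore (\ref{pair}) holds with
\[
\g=(A,\{\cdot,\cdot\}_C),\qquad \g^*=A,\qquad f\cdot\mu=\rho_{-3}(f)\mu,\qquad \langle\mu,f\rangle=\Tr(\mu f).
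\]

We use two kinds of gauge transformations, each acting in all weights. For $\xi\in A_{<0}$ the operator $\rho_w(\xi)$ lowers degrees, so $e^\xi:=\exp\rho_w(\xi)$ is defined. By the Baker--Campbell--Hausdorff formula these operators form a group $G_-$. Next, a diffeomorphism $(x,z)\mapsto(U(x),Z(x,z))$ of the torus with $U_x>0$ and $Z_z>0$ gives the point transformation
\[
\Phi\varphi=Z_z^{-w}\,\varphi\big(U,Z,(pZ_z-Z_x)/U_x\big),
\]
which is its cotangent lift in the variables $p_x,p_z$. In weight $-2$ we have $\res\Phi\varphi=U_xZ_z\,(\res\varphi)(U,Z)$.

It follows that any product $g$ of such transformations preserves degrees, products and the pairing, and that $g\rho_w(f)g^{-1}=\rho_w(gf)$. If $g$ depends on a parameter, then $\delta g=\rho_w(\eta)g$ with $\eta\in A$ independent of $w$. Here $\eta\in A_{<0}$ for $g\in G_-$, while for $g=\Phi$ it is a polynomial in $p$ of degree at most one.

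Fix $N\geqslant1$ and take as the phase space
\[
\M_N=\Big\{\mu=\sum_{i\leqslant N}\mu_ip^i\in\g^*:\ \mu_N>0\Big\}.
\]
Every $\mu\in\M_N$ can be made independent of $z$ by a gauge transformation. Indeed, put
\[
r=\mu_N^{1/(N+3)},\qquad U=x,\qquad Z=\frac1{\bar r}\int_0^zr\,dz.
\]
Then $\Phi^{-1}\mu=cp^N+\cdots$ with $c=\bar r^{\,N+3}$. Let $\xi=\sum_{i\geqslant1}\xi_ip^{-i}$. By (\ref{mon}), the coefficient of $p^{N-i}$ in $e^{-\xi}\Phi^{-1}\mu$ is $-(N+3)c\,(\xi_i)_z$ plus terms that involve only $\mu$ and $\xi_1,\dots,\xi_{i-1}$. So there is a unique $\xi$ with $\bar\xi=0$ that makes all these coefficients independent of $z$. We obtain
\begin{equation}\label{nf}
\mu=g\tilde\mu,\qquad g=\Phi e^\xi,\qquad \tilde\mu_z=0,
\end{equation}
with $g$ and $\tilde\mu$ depending smoothly on $\mu$.

On $z$-independent series all the $\rho_w$ reduce to the Poisson bracket $f_p\varphi_x-f_x\varphi_p$, for which fractional powers commute. We therefore put $\lambda=\tilde\mu^{1/N}$ and define
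\begin{equation}\label{LH}
L_j=g\lambda^j\quad(j\in\mathbb Z),\qquad H_j=\frac N{N+j}\Tr\lambda^{N+j}\quad(j\geqslant0).
\end{equation}
In the definition of $L_j$ the transformation $g$ acts in weight $1$, whereas in (\ref{nf}) it acts in weight $-3$. The degree of $L_j$ is $j$.

\begin{thm}\label{t2}
The quantities (\ref{LH}) satisfy conditions a)--c) of Theorem~\ref{t1} on $\M_N$. Moreover, every $f\in A$ with $f\cdot\mu=0$ is a series $\sum_{j\leqslant j_0}c_jL_j$ with constant $c_j$.
\end{thm}

\begin{proof}
Condition a) follows by applying $g$ to the identities $\lambda^j\cdot\tilde\mu=0$ and $\{\lambda^i,\lambda^j\}_C=0$.

Varying (\ref{nf}) gives $\delta\mu=\eta\cdot\mu+g\,\delta\tilde\mu$. Hence
\[
\delta H_j=\langle\delta\tilde\mu,\lambda^j\rangle=\langle\delta\mu-\eta\cdot\mu,L_j\rangle=\langle\delta\mu,L_j\rangle,
\]
where the last step uses (\ref{pair}) and a). This is b).

We claim that if $\tilde f\cdot\tilde\mu$ is independent of $z$, then so is $\tilde f$. Indeed, in this case $\tilde f_z\cdot\tilde\mu=0$. If $vp^i$ were the leading term of $\tilde f_z$, the coefficient of $p^{N+i}$ would give $(N+3)cv_z=0$. As $\bar v=0$, this forces $v=0$, a contradiction.

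Now let $\delta\mu=f\cdot\mu$. Then $\delta\tilde\mu=\tilde f\cdot\tilde\mu$ with $\tilde f=g^{-1}(f-\eta)$, so $\tilde f_z=0$ by the claim. Thus $\tilde f$ acts on $z$-independent series as a derivation, and $\delta\lambda^j=\{\tilde f,\lambda^j\}_C$. Therefore
\[
\delta L_j=\{\eta,L_j\}_C+g\{\tilde f,\lambda^j\}_C=\{f,L_j\}_C,
\]
which is c).

Finally, if $f\cdot\mu=0$, the claim gives $g^{-1}f=\sum c_j(x)\lambda^j$. The bracket of this series with $\lambda$ is $-\lambda_p\sum c_j'\lambda^j$ and must vanish, so the $c_j$ are constant.
\end{proof}

By a), b) and (\ref{pair}), the $H_j$ are constant along coadjoint orbits in $\M_N$, i.e., they are Casimirs of the contact algebra. They are independent because their gradients have distinct degrees. Applying c) along the curve $e^{\tau\xi}p^N$, $0\leqslant\tau\leqslant1$, we also obtain
\begin{equation}\label{eqv}
L_j[gp^N]=gp^j,\qquad g\in G_-.
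\end{equation}

\section{Hamiltonian form of the (3+1)-dimensional hierarchies}\label{hier}

Take $\g_+=A_{\geqslant k}$ and $\g_-=A_{<k}$ with $k=0$ or $k=1$; these are subalgebras by (\ref{mon}). Then $P_+^*=P_{<-k}$ and $dH=\sum_j(\delta H/\delta\mu_j)p^{-1-j}$. By (\ref{theta}) and (\ref{mon}), the Hamiltonian equations read $(\mu_i)_t=\sum_j\Theta_{ij}\,\delta H/\delta\mu_j$, where
\begin{equation}\label{op}
\begin{split}
\Theta_{ij}=\varepsilon_{ij}\big[&(i+2)\mu_{i+j+1}\partial_z+(j+2)\partial_z\circ\mu_{i+j+1}\\
&-(i+1)\mu_{i+j+2}\partial_x-(j+1)\partial_x\circ\mu_{i+j+2}\big].
\end{split}
\end{equation}
Here $\varepsilon_{ij}=1$ for $i,j<-k$, $\varepsilon_{ij}=-1$ for $i,j\geqslant-k$, and $\varepsilon_{ij}=0$ otherwise.

\begin{thm}\label{t3}
For every $N\geqslant1$ and $k=0,1$, the operator (\ref{op}) defines a local Poisson bracket on $\M_N$. The functionals (\ref{LH}) are in involution for it. Their flows $\mu_{t_j}=B_j\cdot\mu$, with $B_j=P_{\geqslant k}L_j$, commute and imply (\ref{h2}). For any $n\geqslant1$ they also imply (\ref{h1}) with $y=t_n$ and $\cL=B_n$.
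\end{thm}

\begin{proof}
If $i>N$ and $j\geqslant-k$, then $i+j+1>N$. So $\Theta_{ij}=0$ on $\M_N$ for all $i>N$, which means that $\Theta$ is tangent to $\M_N$. Theorems~\ref{t1} and~\ref{t2} now apply. For $y=t_n$ and $\cL=B_n$, equations (\ref{h1}) are among the equations (\ref{h2}).
\end{proof}

The constraints on the leading coefficients used in \cite{bs} correspond to Poisson submanifolds. Every Hamiltonian flow changes $r$ by a total $z$-derivative, so we may put $\bar r=1$. Then the leading coefficient of $B_j$ is $r^{j-1}$. For $k=0$ we may even put $\mu_N=1$ and $\overline{\mu_{N-1}}=0$, and then
\[
B_j=p^j+\frac{j-1}{N+3}\,\mu_{N-1}p^{j-1}+\cdots,\qquad j\geqslant1.
\]

Consider the simplest case $N=1$, $k=0$, with
\[
\mu=p+a+\sum_{i\geqslant0}M_ip^{-i-1},\qquad \bar a=0.
\]
The Poisson operator is the direct sum of $-4\partial_z$ for the field $a$ and
\[
iM_{i+j-1}\partial_x+j\partial_x\circ M_{i+j-1}+(1-i)M_{i+j}\partial_z+(1-j)\partial_z\circ M_{i+j}
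\]
for the fields $M_i$. Its $x$-part is the Kupershmidt--Manin operator \cite{km}. The normal form begins with $(\xi_1)_z=a/4$ and $\tilde\mu=p+\overline{(M_0-a^2/8)}\,p^{-1}+\cdots$. Hence $H_0=\iint(M_0-a^2/8)\,dx\,dz$. We have $B_0=1$ and $B_1=p$, which generate the translations in $z$ and $x$, and $B_2=p^2+ap/4+v$ with
\[
v=\tfrac14M_0-\tfrac3{32}a^2-\tfrac7{16}\partial_z^{-1}a_x+\tfrac74\,\overline{(M_0-a^2/8)}.
\]
Here $\partial_z^{-1}$ denotes the primitive with zero mean. Putting $M_{-1}=a$ and $M_{-2}=1$, we get for $i\geqslant-1$
\begin{align*}
(M_i)_{t_2}={}&2(M_{i+1})_x-(M_{i+2})_z+v(M_i)_z+(2-i)M_iv_z+iM_{i-1}v_x\\
&+\tfrac14\big[a(M_i)_x+(i+1)M_ia_x+(1-i)M_{i+1}a_z\big].
\end{align*}
For $z$-independent fields $a=0$ and $v=2M_0$, and this is the Benney chain.

We now turn to general solutions, including those with an infinite series $\cL$. Consider finitely many $C_l\in A$ of bounded degree, depending smoothly on parameters $s_l$ that range over a box. Call this family \emph{flat} if the operators $\partial_{s_l}-\rho_1(C_l)$ commute, i.e.,
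\[
(C_l)_{s_{l'}}-(C_{l'})_{s_l}+\{C_l,C_{l'}\}_C=0.
\]
Any finite part $(\cL,B_i,B_j,\dots)$ of a solution of (\ref{h1}), (\ref{h2}) is a flat family with parameters $(y,t_i,t_j,\dots)$. A gauge transformation with $g_{s_l}=\rho(\eta_l)g$ relates flat families by
\begin{equation}\label{gauge}
C_l=g\hat C_l+\eta_l.
\end{equation}

Suppose that one member, say $C_1=u_np^n+u_{n-1}p^{n-1}+\cdots$, has $n\geqslant2$ and $u_n>0$. We call the family \emph{normalized} if $u_n$ and $\overline{u_{n-1}}$ depend on $s$ only.

This can always be arranged by a point transformation. Put $\varrho=u_n^{1/(n-1)}$, $Z_z=\varrho/\bar\varrho$ and $U_x=(c\,\bar\varrho^{\,1-n})^{1/n}$, where $c(s)$ is fixed by $\int_0^1U_x\,dx=1$. The new leading coefficient is then $c(s)$. A further shift $Z=z+\zeta(x,s)$ changes $\overline{u_{n-1}}$ by $nc\,\zeta_x$ and so removes its dependence on $x$. Point transformations keep polynomial $C_l$ polynomial. Since $A_{\geqslant1}\subset A_{\geqslant0}$, the next theorem thus covers the solutions for $k=1$ as well.

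\begin{thm}\label{t4}
Let $N\geqslant1$, and let $B_j=P_{\geqslant0}L_j$.
\begin{itemize}
\item[i)] For every normalized flat family there are $g(s)\in G_-$ and functions $\tau_j(s)$ such that $\mu=gp^N$ satisfies
\[
\mu_{s_l}=C_l\cdot\mu,\qquad (L_j)_{s_l}=\{C_l,L_j\}_C,\qquad P_{\geqslant0}C_l=\sum_{j\geqslant0}(\tau_j)_{s_l}B_j,
\]
where the sum is finite. In particular, if $C_l$ is a polynomial in $p$, then the evolution of $\mu$ in $s_l$ is Hamiltonian, with the Hamiltonian $\sum_j(\tau_j)_{s_l}H_j$.
\item[ii)] Conversely, let $\mu=gp^N$ with $g(y,\vec t\,)\in G_-$ solve finitely many of the flows (\ref{flow}) for each $y$. Then for every $n\geqslant1$ there is an $\cL=p^n+\cdots$ that satisfies (\ref{h1}) for these flows.
\end{itemize}
\end{thm}

\begin{proof}
i) Apply (\ref{gauge}) with $g=e^\xi$, $\xi=\sum_{i\geqslant1}\xi_ip^{-i}$. The coefficient of $p^{n-i}$ in $\hat C_1$ is $-(n-1)u_n(\xi_i)_z$ plus terms that involve only $C_1$ and $\xi_1,\dots,\xi_{i-1}$. So we can make $\hat C_1$ independent of $z$, and its two leading coefficients are then $u_n$ and $\overline{u_{n-1}}$.

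Next use a second transformation $e^\xi$, with $\xi_z=0$. Now $\xi_i$ first enters the coefficient of $p^{n-i-1}$, through the term $nu_n(\xi_i)_x$. The term $\eta_1$ does not interfere, because $(\xi_i)_{s_1}$ first appears in degree $-i<n-i-1$. So we can remove the dependence on $x$ too. Let $g$ be the product of the two transformations.

Since $\hat C_1$ has coefficients independent of $x$ and $z$, flatness shows that both $f=(\hat C_l)_z$ and $f=(\hat C_l)_x$ satisfy $f_{s_1}=\{\hat C_1,f\}_C$. Let $vp^i$ be the leading term of $f$. For the first choice of $f$, the coefficient of $p^{n+i}$ gives $v_z=0$, and $v=0$ because $v$ is a $z$-derivative of a periodic function. Thus $(\hat C_l)_z=0$. For the second choice, the coefficient of $p^{n+i-1}$ gives $v_x=0$, and again $v=0$.

Hence all $\hat C_l$ have coefficients depending on $s$ only. By flatness and the Poincar\'e lemma, $\hat C_l=\sum_j(\tau_j)_{s_l}p^j$. For $\mu=gp^N$, formulas (\ref{eqv}) and (\ref{gauge}) give
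\[
C_l=\sum_j(\tau_j)_{s_l}L_j+\eta_l,\qquad \eta_l\in A_{<0},\qquad \mu_{s_l}=\eta_l\cdot\mu.
\]
The assertions now follow from a) and c).

ii) By Theorem~\ref{t3} the $B_j$ form a flat family. Put $\hat B_j=g^{-1}(B_j-\eta_j)$. From $\eta_j\cdot\mu=\mu_{t_j}=B_j\cdot\mu$ we get $\hat B_j\cdot p^N=0$. By Theorem~\ref{t2}, the coefficients of $\hat B_j$ are independent of $x$ and $z$, and by (\ref{eqv}) we have $\hat B_j-p^j\in A_{<0}$. Flatness then gives $\hat B_j=p^j+\pi_{t_j}$ for some $\pi(y,\vec t\,)\in A_{<0}$ independent of $x$ and $z$.

Put $\cL=g(p^n+\pi_y)+\eta_y$. The family $(\cL,B_j)$ is the gauge transform of the flat family $(p^n+\pi_y,\hat B_j)$, which proves the first equation in (\ref{h1}). The second follows from $\mu_y=\cL\cdot\mu$ and c).
\end{proof}

The orbit $G_-p^N$ is invariant under the flows, since $B_j\cdot\mu=-(P_{<0}L_j)\cdot\mu$. So the infinite-component hierarchy (\ref{h1}) describes the Hamiltonian flows of $\int H_j\,dy$, for the bracket $\int\{\cdot,\cdot\}_R\,dy$, on fields $\mu(x,y,z)$ lying on this orbit for each $y$.

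We do not address the existence of smooth solutions. The proofs apply equally to formal power series in the times, and in that setting every point of $\M_N$ is the initial value of a joint solution.

\section{Finite-component reductions}\label{fc}

The basic finite-component systems of \cite{s,bs} are
\begin{equation}\label{sys}
f_t-h_y+\{f,h\}_C=0,
\end{equation}
where $m,n\geqslant2$, $m\ne n$, and
\[
f=p^n+\sum_{i=0}^{n-1}u_ip^i,\qquad h=p^m+\frac{m-1}{n-1}u_{n-1}p^{m-1}+\sum_{i=0}^{m-2}v_ip^i.
\]
By Theorems~\ref{t3} and~\ref{t4}, such a system describes a pair of commuting Hamiltonian flows of $\mu$. The dispersionless KP equation has, in addition, a Hamiltonian operator $\partial_x$ in its original variable. We show that (\ref{sys}) has nothing of this kind. Periodicity is not assumed in this section.

System (\ref{sys}) consists of $\nu=m+n-1$ equations for the vector $\bu=(u_0,\dots,u_{n-1},v_0,\dots,v_{m-2})$. Let $V$ be the space of variations $(\dot f,\dot h)$ and $W$ the space of polynomials of degree less than $\nu$. Put
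\[
Y=\partial_y-X_f,\quad T=\partial_t-X_h,\quad \nabla^w_y=Y+wf_z,\quad \nabla^w_t=T+wh_z.
\]
On solutions, $\nabla^w_y$ and $\nabla^w_t$ commute. The linearization of (\ref{sys}) is $\ell(\dot f,\dot h)=\nabla^1_t\dot f-\nabla^1_y\dot h$. Its symbol at a covector $\kappa$ is the map $S(\kappa)\colon V\to W$ given by $S(\kappa)(\dot f,\dot h)=b_\kappa\dot f-a_\kappa\dot h$, where
\[
a_\kappa=\kappa_y-\kappa_xf_p-\kappa_z(f-pf_p),\qquad b_\kappa=\kappa_t-\kappa_xh_p-\kappa_z(h-ph_p).
\]

For $\kappa_z\ne0$ the polynomials $a_\kappa,b_\kappa$ have degrees $n,m$, so $S(\kappa)$ is singular exactly when they have a common root $q$. Covectors with $a_\kappa(q)=b_\kappa(q)=0$ are parametrized polynomially by $(q,\kappa_x,\kappa_z)$, and we call them characteristic. If the greatest common divisor is $p-q$, the kernels of $S(\kappa)$ and of its transpose are spanned, respectively, by
\[
\be(\kappa)=\frac{(a_\kappa,b_\kappa)}{p-q}\qquad\text{and}\qquad \ev_q\colon P\mapsto P(q).
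\]

For generic $\bu$ the map $S(dz)$ is invertible, so (\ref{sys}) takes the evolutionary form $\bu_z=K$. Let $\ell_K$ be the linearization of $K$, and write $\kappa'=(\kappa_x,\kappa_y,\kappa_t)$.

We consider formal matrix pseudodifferential operators $\cP$ in the total derivatives $D_x,D_y,D_t$, with symbols $\sum_{j\leqslant j_0}\cP_j(\kappa')$. Each $\cP_j$ is rational and homogeneous of degree $j$ in $\kappa'$, and the denominators are powers of one polynomial. The coefficients are smooth functions of $x,y,z,t$, of $\bu$ and of finitely many derivatives of $\bu$, defined on some open set. All differential operators belong to this class. Following \cite{ff}, we call $\cP$ a \emph{Noether} or an \emph{inverse Noether} operator if, on solutions,
\[
(D_z-\ell_K)\cP=\cP(D_z+\ell_K^*)\qquad\text{or}\qquad (D_z+\ell_K^*)\cP=\cP(D_z-\ell_K),
\]
respectively. A Hamiltonian operator of the system is a Noether operator, and a symplectic operator is an inverse Noether operator. For differential operators the choice of $z$ as the evolution variable is immaterial, since $D_z$ can be eliminated using $\ell$ or $\ell^*$; see \cite{kkvv}.

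\begin{thm}\label{t5}
System (\ref{sys}) has no nonzero Noether operator and no nonzero inverse Noether operator. In particular, it has no Hamiltonian or symplectic operator in the above class.
\end{thm}

\begin{proof}
By continuity it suffices to work at generic $\bu$. We derive a transport equation for the leading symbol of $\cP$ and show that it has no nonzero solution.

\emph{Step 1: the characteristic variety.} For $\bu=0$ and $(\kappa_x,\kappa_y,\kappa_z,\kappa_t)=(n-1,0,n,n-m)$ we have
\[
a_\kappa=n(n-1)p^{n-1}(p-1),\qquad b_\kappa(1)=0,\qquad b_\kappa(0)\ne0.
\]
Hence the greatest common divisor is $p-q$ for generic $(\bu,q,\kappa_x,\kappa_z)$.

If $\kappa_z=0$ and $\kappa'$ is generic, a kernel vector of $S(\kappa)$ would be proportional to $(a_\kappa,b_\kappa)$. This pair is not in $V$, because $m/n\ne(m-1)/(n-1)$. So the complex hypersurface $\det S=0$ is the closure of the set of characteristic covectors, and it is irreducible.

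At its generic point, the derivative of $\det S$ in the direction $\chi$ is a nonzero multiple of
\begin{equation}\label{bich}
\ev_q\big(S(\chi)\be(\kappa)\big)=a_\kappa'(q)b_\chi(q)-b_\kappa'(q)a_\chi(q),
\end{equation}
which is not identically zero in $\chi$. Thus $\det S$ is an irreducible polynomial of degree $\nu$. For generic $\kappa'$ it has $\nu$ simple nonzero roots $\kappa_z$, and the corresponding $\be$ and $\ev_q$ form bases of the complexified $V$ and $W^*$. Consequently:
\begin{itemize}
\item[$(*)$] a matrix rational in $\kappa'$ that annihilates $\be(\kappa)$, or $\ev_q$, for all $(q,\kappa_x,\kappa_z)$ in a real open set is zero.
\end{itemize}

\emph{Step 2: oscillating solutions.} Take a local analytic solution $\bu$; its finite jet at a point can be prescribed by the Cauchy--Kowalevski theorem. Since $Y$ and $T$ commute, there is an invariant hypersurface $p=q(x,y,z,t)$ with any given value of $q$ at that point. On it $Y$ and $T$ induce commuting vector fields $Y_q$ and $T_q$ in four dimensions. Choose a common first integral $\vartheta$ with prescribed $\vartheta_x,\vartheta_z$ at the point. Then $\kappa=d\vartheta$ is characteristic, with the common root $q$.

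Write $Y(p-q)=c\cdot(p-q)$, where $c$ is a polynomial in $p$. For a function $\alpha(x,y,z,t)$, the expression $\nabla_y^w\big(\alpha/(p-q)\big)$ has at most a simple pole at $p=q$, with the residue
\[
Y_q\alpha+(wf_z-c)|_{p=q}\,\alpha,
\]
and similarly for $t$. These two operators on $\alpha$ commute, because $\nabla_y^w$ and $\nabla_t^w$ do. So they have a common nonvanishing solution. Denote it by $\alpha$ for $w=1$ and by $\beta$ for $w=-3$. Then, with $f$ and $h$ evaluated at $p=q$,
\begin{equation}\label{ab}
Y_q\log|\beta/\alpha|=4f_z,\qquad T_q\log|\beta/\alpha|=4h_z.
\end{equation}

Put $\xi_\pm=\alpha e^{\pm\vartheta/\epsilon}/(p-q)$. The pair $\dot\bu_\pm=(\nabla^1_y\xi_\pm,\nabla^1_t\xi_\pm)$ has no pole, and its expansion at $p=\infty$ shows that it lies in $V$. Moreover,
\[
\ell\,\dot\bu_\pm=0,\qquad \dot\bu_\pm=\pm\epsilon^{-1}e^{\pm\vartheta/\epsilon}\big(\alpha\be+O(\epsilon)\big).
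\]

Next put $\gamma_\pm=\beta e^{\pm\vartheta/\epsilon}\ev_q$ and $\psi=\beta e^{\pm\vartheta/\epsilon}/(p-q)$. As $\nabla^{-3}_y\psi$ and $\nabla^{-3}_t\psi$ have no pole, the Leibniz rule gives
\[
\gamma_\pm\big(\ell(\dot f,\dot h)\big)=\res_{p=q}\big[\nabla_t^{-2}(\psi\dot f)-\nabla_y^{-2}(\psi\dot h)\big]
\]
for arbitrary $\dot f,\dot h$. The right-hand side is a divergence, so $\ell^*\gamma_\pm=0$.

\emph{Step 3: the transport equation.} Suppose that $\cP\ne0$, with leading symbol $\cP_{j_0}\neq 0$. Absorbing the invertible factor $S(dz)$, we regard $\cP$ as a map from solutions of $\ell^*$ to solutions of $\ell$, or the other way round. It acts on formal series $e^{\vartheta/\epsilon}\sum\epsilon^jc_j$ in the usual way, to leading order by $\epsilon^{-j_0}\cP_{j_0}(\kappa')$.

Apply $\cP$ to $\gamma_+$ or to $\dot\bu_+$. The leading coefficient of the result lies in the kernel of $S(\kappa)$ or of its transpose. Hence
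\[
\cP_{j_0}\ev_q=\sigma\be\qquad\text{or}\qquad \cP_{j_0}\be=\sigma\ev_q,
\]
respectively. The scalar $\sigma$ depends on $x,y,z,t$, on a finite jet of $\bu$, and rationally on $q,\kappa_x,\kappa_z$. By $(*)$ it suffices to prove that $\sigma=0$.

Write $S(\kappa)=\sum S^i\kappa_i$. If $\ell\dot\bu=0$ and $\ell^*\gamma=0$, then the current $\gamma(S^i\dot\bu)$ has zero divergence. By (\ref{bich}), the vector $\ev_q(S^i\be)$ is
\[
\bv=a_\kappa'(q)T_q-b_\kappa'(q)Y_q=-(\kappa_x-q\kappa_z)\bv_0,\qquad \bv_0=f_{pp}T_q-h_{pp}Y_q.
\]
Taking leading terms for the pair $\gamma_-,\dot\bu_+$ gives $\dv(\alpha\beta\bv)=0$. The pair $\gamma_-,\cP\gamma_+$ gives $\dv(\sigma\beta^2\bv)=0$ in the Noether case, and the pair $\cP\dot\bu_+,\dot\bu_-$ gives $\dv(\sigma\alpha^2\bv)=0$ in the other case. So $\sigma(\beta/\alpha)^{\pm1}$ is constant along $\bv_0$, and (\ref{ab}) yields
\[
\bv_0(\sigma)+w\,(f_{pp}h_z-h_{pp}f_z)\,\sigma=0,\qquad w=\pm4.
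\]

The invariance of $p=q$ and the equation $Y_q\vartheta=0$ imply
\[
Y_qq=f_x-qf_z,\qquad Y_q\kappa_i=(\kappa_x-q\kappa_z)(f_{pi}+f_{pp}q_i)+\kappa_zf_i,\quad i=x,z,
\]
and likewise for $T_q$ and $h$. The terms with $q_i$ cancel in $\bv_0$. Let $D_i$ be the total derivatives at fixed $q,\kappa_x,\kappa_z$. We arrive at
\begin{equation}\label{tr}
\sum_i\bv_0^iD_i\sigma=f_{pp}\Lambda(h)-h_{pp}\Lambda(f),
\end{equation}
where, with everything evaluated at $p=q$,
\[
\Lambda(\zeta)=(q\zeta_z-\zeta_x)\sigma_q-w\zeta_z\sigma-\sum_{i=x,z}\big[(\kappa_x-q\kappa_z)\zeta_{pi}+\kappa_z\zeta_i\big]\sigma_{\kappa_i}.
\]
The data at the chosen point were arbitrary and generic. So (\ref{tr}) is an identity in $q,\kappa_x,\kappa_z$ and the jet of a solution.

\emph{Step 4: $\sigma$ involves no derivatives of $\bu$.} Let $\sigma$ involve derivatives $\bu_I$ in $x,y,t$ of order at most $s$. Take another characteristic covector $\chi$, with parameters $(\tilde q,\chi_x,\chi_z)$. Adding a multiple of $\chi^J\be(\chi)$ to every derivative $\bu_J$ of order $s+1$ produces again the jet of a solution, since $S(\chi)\be(\chi)=0$.

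If $s\geqslant1$, only the left-hand side of (\ref{tr}) changes, and we get
\[
\langle\chi,\bv_0\rangle\sum_{|I|=s}\chi^I\,\frac{\partial\sigma}{\partial\bu_I}\,\be(\chi)=0.
\]
The first factor is a nonzero polynomial in $(\tilde q,\chi_x,\chi_z)$, because an irreducible hypersurface of degree $\nu>1$ lies in no hyperplane. By $(*)$, $\partial\sigma/\partial\bu_I=0$ for $|I|=s$. By induction we may take $s=0$.

\emph{Step 5: $\sigma=0$.} Make the same variation with $s=0$, and put
\[
E(p)=f_{pp}(q)\,b_\chi(p)-h_{pp}(q)\,a_\chi(p).
\]
Then $E(q)=\langle\chi,\bv_0\rangle$. Also $E'(q)=0$, since $a_\chi'=-(\chi_x-p\chi_z)f_{pp}$ and $b_\chi'=-(\chi_x-p\chi_z)h_{pp}$.

The left-hand side of (\ref{tr}) changes by $E(q)\,\sigma_{\bu}\be(\chi)$. The right-hand side changes by $\Lambda(\zeta)$ with $\zeta_i=\chi_iE(p)/(p-\tilde q)$. Dividing by $E(q)$ and writing $\Sigma=\chi_x\sigma_{\kappa_x}+\chi_z\sigma_{\kappa_z}$, we obtain
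\[
\sigma_{\bu}\be(\chi)=\frac{(q\chi_z-\chi_x)\sigma_q-w\chi_z\sigma-\kappa_z\Sigma}{q-\tilde q}+\frac{(\kappa_x-q\kappa_z)\Sigma}{(q-\tilde q)^2}.
\]
The left-hand side is a polynomial in $\tilde q$, while the numerators on the right do not depend on $\tilde q$. Hence both numerators vanish. The second gives $\Sigma=0$. The first, taken at $\chi_x=q$ and $\chi_z=1$, then gives $w\sigma=0$. Since $w=\pm4$, we conclude that $\sigma=0$, contrary to $\cP_{j_0}\ne0$.
\end{proof}

In particular, no invertible matrix multiplier turns (\ref{sys}) into Euler--Lagrange equations, as such a multiplier would give an inverse Noether operator. The obstruction $w=\pm4$ is the difference between the weights $1$ and $-3$ of the contact algebra and its dual. It enters only through the term $w\chi_z\sigma$, which is absent in (2+1) dimensions.

Two questions remain open. We do not know whether the bracket (\ref{op}) has a compatible partner for the same flows, nor whether Theorem~\ref{t5} extends to the other finite-component reductions of \cite{bs} and to the rational Lax pairs of \cite{s}.

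\begin{thebibliography}{99}
\bibitem{bs} M. B\l aszak, A. Sergyeyev, Dispersionless (3+1)-dimensional integrable hierarchies, Proc. R. Soc. A 473 (2017), 20160857, arXiv:1605.07592.
\bibitem{bs2} M. B\l aszak, A. Sergyeyev, Contact Lax pairs and associated (3+1)-dimensional integrable dispersionless systems, in: Nonlinear Systems and Their Remarkable Mathematical Structures, Vol.~II, CRC Press, 2020, 29--58, arXiv:1901.05181.
\bibitem{bsz} M. B\l aszak, B. Szablikowski, Classical $R$-matrix theory of dispersionless systems: II. (2+1)-dimension theory, J. Phys. A 35 (2002), 10345--10364.
\bibitem{ck} D.M.J. Calderbank, B. Kruglikov, Integrability via geometry: dispersionless differential equations in three and four dimensions, Comm. Math. Phys. 382 (2021), 1811--1841.
\bibitem{ds} V.G. Drinfeld, V.V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.
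\bibitem{eg} O. Esen, H. G\"umral, Jets, lifts and dynamics, arXiv:1011.0832.
\bibitem{ff} B. Fuchssteiner, A.S. Fokas, Symplectic structures, their B\"acklund transformations and hereditary symmetries, Physica D 4 (1981), 47--66.
\bibitem{hp} O.Ye. Hentosh, Ya.A. Prykarpatsky, D. Blackmore, A.K. Prykarpatski, Dispersionless multi-dimensional integrable systems and related conformal structure generating equations of mathematical physics, arXiv:1902.08111.
\bibitem{kkvv} P. Kersten, I. Krasil'shchik, A. Verbovetsky, R. Vitolo, Hamiltonian structures for general PDEs, arXiv:0812.4895.
\bibitem{kr} M. Kruskal, Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic, J. Math. Phys. 3 (1962), 806--828.
\bibitem{km} B.A. Kupershmidt, Yu.I. Manin, Equations of long waves with a free surface. II. Hamiltonian structure and higher equations, Funct. Anal. Appl. 12 (1978), 20--29.
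\bibitem{lax} P.D. Lax, Asymptotic solutions of oscillatory initial value problems, Duke Math. J. 24 (1957), 627--646.
\bibitem{sem} M.A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, Funct. Anal. Appl. 17 (1983), 259--272.
\bibitem{s} A. Sergyeyev, New integrable (3+1)-dimensional systems and contact geometry, Lett. Math. Phys. 108 (2018), 359--376, arXiv:1401.2122.
\bibitem{s2} A. Sergyeyev, Multidimensional integrable systems from contact geometry, Bol. Soc. Mat. Mex. 31 (2025), 26, arXiv:2501.04474.
\bibitem{tt} K. Takasaki, T. Takebe, Integrable hierarchies and dispersionless limit, Rev. Math. Phys. 7 (1995), 743--808.
\end{thebibliography}

\end{document}
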